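\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[The skew quintic of eight points]{The skew quintic of eight points in projective space: Multisecants, Lagrangian subspaces, syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spg}{\mathrm{Sp}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cq}{/\!/}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
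\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\begin{abstract}
Howard, Millson, Snowden and Vakil attached to eight points a pair of projectively dual hypersurfaces in $\PP^{13}$: a cubic $\cC$, singular along the moduli space $M_8$ of eight points on a line, and a quintic $\cQ$, singular along the space $N'_8$ of eight points in $\PP^3$ modulo Gale duality.

We prove both parts of their conjecture: $\cQ$ is the trisecant variety of $N'_8$, and the divisor contracted by its dual map is the quadrisecant variety. We also show that $N'_8$ is projectively dual to the secant variety of $M_8$.

The quintic turns out to be a moduli space itself. It is the GIT quotient $\LG(8,16)\cq\SL(2)^8$ of a Lagrangian Grassmannian, and $N'_8$ is the strictly semistable locus.

Finally, the equality $N'_8=\Sing(\cQ)$ holds for homogeneous ideals. We obtain the minimal free resolution of $N'_8$ and the number and degrees of the minimal relations among the invariants of eight points in $\PP^3$.
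\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the duality, discovered by Howard, Millson, Snowden and Vakil \cite{hmsv}, that links the quotients
\[
M_8=(\PP^1)^8\cq\SL(2)\qquad\text{and}\qquad N_8=(\PP^3)^8\cq\SL(4),
\]
both taken with equal weights. The invariants of degree one embed $M_8$ in $\PP^{13}$, and map $N_8$ onto its Gale quotient $N'_8$ in the dual space. It is proved in \cite{hmsv} that $M_8$ and $N'_8$ are the singular loci of an $\fS_8$-skew cubic $\cC$ and an $\fS_8$-skew quintic $\cQ$, that these hypersurfaces are dual, and that the dual map $D\colon\cC\dashrightarrow\cQ$ contracts the divisor $\Sec(M_8)$ onto $N'_8$.

Less is known about the quintic than about the cubic. The equality $\Sing(\cQ)=N'_8$ is established in \cite{hmsv} for sets, the remaining points of $\cQ$ are given no modular meaning, and the description of the inverse map $D'\colon\cQ\dashrightarrow\cC$ is left as a conjecture. We settle these three matters in turn, each part relying on the previous one.
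\begin{enumerate}
\item[(A)] In \S\ref{s:ideal} we find the ideal of $N'_8$ and its resolution.
\item[(B)] In \S\ref{s:LG} we identify $\cQ$ with a quotient of a Lagrangian Grassmannian.
\item[(C)] In \S\ref{s:quadri}--\ref{s:tri} we prove \cite[Conjecture~1.1]{hmsv}.
\end{enumerate}
No new computer calculation is needed. The results taken from \cite{hmsv}, some of which were obtained there by computer, are listed in \S\ref{s:prelim}.

\subsection{Notation}
The ground field $\kk$ is algebraically closed of characteristic $0$. We write $R_\bullet(M_8)$ and $R_\bullet(N_8)$ for the rings of invariants, and $R_\bullet(N'_8)$ for the subring of the latter generated in degree one. Put $V=R_1(M_8)^*$, so that $\cC\subset\PP V$ and $\cQ\subset\PP V^*$. As in \cite{hmsv}, we identify $V^*$ with $R_1(N_8)^*$, equivariantly for the alternating group $\fA_8$. Then $P=\Sym R_1(N_8)$ is the ring of polynomials on $V^*$. The equations of $\cC$ and $\cQ$ are $C$ and $Q$. A hat denotes an affine cone, and we use one letter for a non-zero vector and the point it spans.

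A \emph{trisecant} (resp.\ \emph{quadrisecant}) is a line containing at least three (resp.\ four) distinct points of $N'_8$. The trisecant and quadrisecant \emph{varieties} are the closures of the unions of these lines.

\subsection{Main results}
The first sentences of (a) and (b) below make up the conjecture of \cite{hmsv}.

\begin{theorem}\label{t:secant}\mbox{}
\begin{enumerate}
\item[(a)] The trisecant variety of $N'_8$ is $\cQ$. The trisecants through a general point $y\in\cQ$ are parametrized by a dense open subset of the irreducible fourfold $M_8\cap y^\perp$.
\item[(b)] The map $D'$ contracts exactly one prime divisor $\cE$, and $\cE$ is the quadrisecant variety of $N'_8$. It is cut out on $\cQ$ by a septic $t$, and so has degree $35$. Modulo $Q$, the Hessian of $Q$ is a non-zero scalar multiple of $t^6$.
\item[(c)] The image of $\cE$ is dense in $M_8$. The closure of the fiber over a general $m\in M_8$ is a smooth quadric sixfold. It meets $N'_8$ in a reduced irreducible quartic section, which is the projection of $M_8$ from its tangent space at $m$.
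\item[(d)] The varieties $N'_8$ and $\Sec(M_8)$ are projectively dual.
\end{enumerate}
\end{theorem}

Next let $E=E_1\oplus\dots\oplus E_8$ be an orthogonal sum of symplectic planes. The group $G=\prod\SL(E_i)$ acts on the variety $\LL=\LG(8,16)$ of Lagrangian subspaces $H\subset E$. For $I\subset\{1,\dots,8\}$ of size four, let $y_I$ be the Pl\"ucker coordinate given by the determinant of the projection $H\to\bigoplus_{i\in I}E_i$. It is $G$-invariant.

\begin{theorem}\label{t:LG}
The ring $S=\bigoplus_d\Gamma(\LL,\cO(d))^G$ is generated by the $y_I$, and is isomorphic to $P/(Q)$. Thus
\[
\cQ\cong\LG(8,16)\cq\SL(2)^8 .
\]
The ring $P/(Q)$ is factorial, and $N'_8$ is the image of the strictly semistable locus.
\end{theorem}

Concretely, for semistable $H$ the $E_i$ map to eight lines in $\PP(E/H)=\PP^7$, and the Lagrangian condition says that their Pl\"ucker vectors sum to zero. So $\cQ$ is a moduli space of eight lines in $\PP^7$ with a linear dependence.

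\begin{theorem}\label{t:ideal}\mbox{}
\begin{enumerate}
\item[(a)] The $14$ partial derivatives of $Q$ generate the prime ideal of $N'_8$. The ring $R'=R_\bullet(N'_8)$ is Cohen--Macaulay, with minimal free resolution
\[
0\to P(-8)^{21}\to P(-7)^{64}\to P(-6)^{56}\to P(-4)^{14}\to P\to R'\to0 .
\]
\item[(b)] As a $P$-module, $R_\bullet(N_8)\cong R'\oplus\omega_{R'}(4)$. The ideal of relations among the $14$ linear and $21$ quadratic generators of $R_\bullet(N_8)$ is minimally generated by $64$ elements of degree three and $245$ of degree four.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}
The question about multisecants already appears in the announcement \cite{note}. Both \cite{note} and \cite{hmsv} observe that the trisecants lie in $\cQ$ and the quadrisecants in the contracted locus. We know of no earlier proof of either reverse inclusion.

The Hilbert series of $N'_8$ is recorded in \cite[\S1.4]{hmsv}. In an unprinted comment in the arXiv source of that paper, Vakil asks whether an absence of linear syzygies among the quartics would determine the resolution, and Snowden sketches why there should be none. Section~\ref{s:ideal} confirms both suggestions. Comparable ideals, for the principal minors of a $4\times4$ matrix, are studied in \cite{hs,ls}.

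Theorem~\ref{t:LG} resembles the theorem of Narasimhan and Ramanan \cite{nr} that the Coble quartic is a moduli space of rank two bundles, singular along the strictly semistable locus. The quadric and quartic of Theorem~\ref{t:secant}(c) were suggested by the work of Desale--Ramanan \cite{dr} and Kumar \cite{kumar} on such bundles over hyperelliptic curves, although our proof makes no use of bundles.

\subsection{Comparison with six points}
The dual of the Segre cubic is the Igusa quartic. It parametrizes six points on a conic, that is, six linearly dependent points of the Veronese surface. Theorem~\ref{t:LG} gives the dual of $\cC$ the same kind of meaning, with the Grassmannian of lines in $\PP^7$ replacing the Veronese surface. For ten or more lines, generation in degree one fails (Remark~\ref{r:ten}).

\section{Preliminaries on the cubic and the quintic}\label{s:prelim}

Let $T$ be the symmetric trilinear form with $C(x)=T(x,x,x)$. We lift the dual maps to the polynomial maps
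\[
D\colon V\to V^*,\quad D(x)=T(x,x,\cdot),\qquad\qquad D'\colon V^*\to V,\quad D'(y)=dQ_y .
\]
For $a\in(\kk^2)^8$ let $[a]\in\widehat M_8$ be its image, which is multilinear in $a_1,\dots,a_8$. The fivefold $M_8$ is smooth at its stable points. The other $35$ points form one $\fS_8$-orbit.

We use the following results of \cite{hmsv}, numbered as in the arXiv version.
\begin{enumerate}
\item[(F1)] The partials of $C$ generate the ideal of $M_8$ and have no linear syzygies (\S3.1, Theorem~4.1, Corollary~4.2).
\item[(F2)] The vectors $T(a,b,\cdot)$ with $a,b\in\widehat M_8$ form a dense subset of $\widehat N'_8$ (Theorem~3.4).
\item[(F3)] The quintic $\cQ$ is the dual variety of $\cC$. The ideal of $N'_8$ is zero in degrees at most $3$. Its degree $4$ part is spanned by the partials of $Q$, and is the irreducible $\fS_8$-module $V_{4,4}$ of dimension $14$ (Corollaries~3.11 and~3.14, Theorem~3.15). Also $P_1\cong V_{2,2,2,2}=V_{4,4}\otimes\mathrm{sgn}$.
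\item[(F4)] The variety $\Sec(M_8)$ is a prime divisor of $\cC$, cut out as a scheme by a septic $s$ (proof of Proposition~3.13).
\item[(F5)] The ring $R=R_\bullet(N_8)$ is generated in degrees $1$ and $2$. If $R=R^+\oplus R^-$ is its decomposition under Gale duality, then $R_1^-=0$, $R_2^+=\Sym^2R_1$ and $\dim R_2^-=21$ (Propositions~8.1 and~8.2). Its Hilbert series is (\S1.4)
\[
(1+4z+31z^2+40z^3+31z^4+4z^5+z^6)/(1-z)^{10}.
\]
\end{enumerate}

The components of $D'\circ D$ have degree $8$ and vanish on $\Sec(M_8)$. On $\widehat\cC$ the composite is therefore $s$ times a linear map. By biduality this linear map fixes the general point of $\cC$, so it is a non-zero scalar. Rescaling $s$, we have
\begin{equation}\label{e:s}
D'(D(x))=s(x)\,x\qquad(x\in\widehat\cC).
\end{equation}

We also record a standard fact.

\begin{lemma}\label{l:edmonds}
The ring of invariants of $2n$ points in $\PP^{n-1}$ is finite over the subring generated in degree one.
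\end{lemma}

\begin{proof}
In a semistable configuration of $2n$ vectors in $\kk^n$, a subspace of dimension $r$ contains at most $2r$ of the vectors. By the matroid partition theorem \cite{edmonds}, this condition implies that the vectors can be divided into two bases. The product of the two determinants is a degree one invariant that does not vanish at the configuration.
\end{proof}

\section{The partial derivatives of $Q$ generate the ideal of $N'_8$}\label{s:ideal}

We prove Theorem~\ref{t:ideal}. The idea is to examine how Gale duality acts on the socle of an Artinian reduction of $R$.

\begin{proposition}\label{p:CM}
We have $R'=R^+$. This ring is Cohen--Macaulay, with $h$-vector $(1,4,10,20,21)$.
\end{proposition}

\begin{proof}
The domain $R$ is Cohen--Macaulay by the Hochster--Roberts theorem, and Gorenstein by (F5) and Stanley's criterion \cite[6.5.1, 4.4.6]{bh}. By Lemma~\ref{l:edmonds}, ten general elements $\ell_1,\dots,\ell_{10}\in R_1$ form a regular sequence. The quotient $A=A^+\oplus A^-$ is an Artinian Gorenstein ring with socle $A_6$, and $\dim A_2^-=21$.

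By (F3) and (F5), $R_d^+=P_d$ for $d\le3$. So $A^+_0,\dots,A_3^+$ have dimensions $1,4,10,20$. Moreover, the image of $P_4$ in $A_4^+$ is the quotient of the $35$-dimensional space $P_4/\sum\ell_iP_3$ by the $14$ quartics. It has dimension at least $21$.

The pairings $A_i\times A_{6-i}\to A_6$ are perfect and Gale-equivariant. If $A_6$ were invariant, then $A_4^+$ would be dual to $A_2^+$ and have dimension $10$, which is too small. Hence $A_6=A_6^-$, and $A_i^+$ is dual to $A^-_{6-i}$. This gives $\dim A_4^+=21$ and $A_5^+=A_6^+=0$. Thus $P\to A^+$ is onto, and $R'=R^+$ by Nakayama's lemma. The $\ell_i$ form a regular sequence on the summand $R^+$ of $R$, with quotient $A^+$.
\end{proof}

\begin{lemma}\label{l:nosyz}
The partials of $Q$ have no linear syzygies.
\end{lemma}

\begin{proof}
The linear syzygies among the partials of a form are the Lie algebra of its stabilizer in the general linear group. By (F1) the stabilizer of $C$ is finite, so $\cC$ has finitely many projective automorphisms. The same is then true of its dual $\cQ$, and so the stabilizer of $Q$ is finite.
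\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ideal}]
(a) Let $b_{i,j}$ be the multiplicity of $P(-i-j)$ in the $i$th term of the minimal resolution of $R'$. By Proposition~\ref{p:CM}, $R'$ has regularity $4$. Together with (F3), this shows that for $i\ge1$ only $j=3,4$ occur, and $b_{1,3}=14$. Lemma~\ref{l:nosyz} gives $b_{2,3}=0$, and then $b_{i,3}=0$ for all $i\ge2$ by minimality. So for $i\geq1$, the number $(-1)^ib_{i,4}$ is the coefficient of $z^{i+4}$ in
\[
(1+4z+10z^2+20z^3+21z^4)(1-z)^4=1-14z^4+56z^6-64z^7+21z^8 .
\]
This is the asserted resolution. In particular $b_{1,4}=0$, so the quartics generate the ideal.

(b) The module $\omega_R=\Ext^4_P(R,P(-14))$ is free over $R$ on one generator of degree $4$, and its Gale-invariant part is $\omega_{R'}$. Dualizing the resolution in (a), we see that $\omega_{R'}$ has $21$ generators of degree $6$ and $64$ linear relations. The generator of $\omega_R$ is therefore anti-invariant, and $R^-\cong\omega_{R'}(4)$.

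Let $w_1,\dots,w_{21}$ be a basis of $R_2^-$. Since $w_iw_j\in R_4^+=R'_4$, there are $231$ relations $w_iw_j=q_{ij}$ with $q_{ij}\in P_4$. They reduce any element of $P[w_1,\dots,w_{21}]$ to one of $P\oplus\bigoplus Pw_i$. So they generate all relations, together with the $14$ relations of the module $R^+$ and the $64$ relations of the module $R^-$. The $64$ relations have degree three, and their multiples in degree four lie in $\bigoplus P_2w_i$. No non-trivial linear combination of the other $231+14=245$ relations lies there, so the generating set is minimal.
\end{proof}

\section{The skew quintic is a quotient of the Lagrangian Grassmannian}\label{s:LG}

We prove Theorem~\ref{t:LG} in three steps. First, the $y_I$ define a finite map from $\LL\cq G$ onto a hypersurface in $\PP^{13}$. Second, $\LL\cq G$ has degree at most $5$. Third, the hypersurface contains $N'_8$, and Theorem~\ref{t:ideal} then forces it to be $\cQ$.

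Recall that $\LL$ has dimension $36$ and $\omega_\LL=\cO(-9)$. Its homogeneous coordinate ring $B$ is factorial with rational singularities, and $B_d$ is the irreducible $\Spg(16)$-module of highest weight $(d^8)$. Fix a symplectic basis $e_i,f_i$ of each $E_i$, and let $\fS_8$ permute the indices.

\subsection{Stability}
Call a subspace of $E$ \emph{split} if it is a direct sum of subspaces of the $E_i$.

\begin{lemma}\label{l:stable}
A point $H\in\LL$ is semistable if and only if $2\dim(H\cap\Lambda)\le\dim\Lambda$ for all non-zero split isotropic $\Lambda$. It is stable if and only if these inequalities are all strict. The non-stable locus has codimension at least $2$.
\end{lemma}

\begin{proof}
Given a one-parameter subgroup of $G$, let $\Lambda^j\subset E$ be the sum of the weight spaces of weight at least $j$. For $j\ge1$ it is split and isotropic, and $\Lambda^{1-j}=(\Lambda^j)^\perp$. As $H$ is Lagrangian, $H\cap\Lambda^{1-j}$ has codimension $\dim\Lambda^j-\dim(H\cap\Lambda^j)$ in $H$. Hence the least weight occurring in the Pl\"ucker vector of $H$ is
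\[
\sum_{j\ge1}\bigl(2\dim(H\cap\Lambda^j)-\dim\Lambda^j\bigr).
\]
Every split isotropic subspace is $\Lambda^1$ for a subgroup with $\Lambda^2=0$. The first two claims now follow from the Hilbert--Mumford criterion.

If $H$ is not stable, then for some $c\in\{1,2,3,4\}$ it contains a $c$-dimensional subspace of a split isotropic $\Lambda$ of dimension $2c$. (Enlarge $\Lambda$ by one if its dimension is odd.) Choosing $\Lambda$, then the subspace, then $H$, we count $2c+c^2+\binom{9-c}{2}$ parameters. These numbers are $31,29,30,34$.
\end{proof}

\subsection{The degree one invariants have no base points}
We need Lov\'asz's theorem on matroid matching \cite{lovasz}: \emph{given finitely many two-dimensional subspaces $L_i$ of a vector space $W$, the largest number of them whose sum is direct equals the minimum of}
\[
\dim K+\sum_j\Big\lfloor\tfrac12\dim\Big(\big(K+\textstyle\sum_{i\in J_j}L_i\big)/K\Big)\Big\rfloor
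\]
\emph{over all subspaces $K\subset W$ and all partitions $\{J_j\}$ of the index set.}

\begin{proposition}\label{p:bpf}
If $H$ is semistable, then $y_I(H)\ne0$ for some $I$.
\end{proposition}

\begin{proof}
Let $\pi\colon E\to W=E/H$ be the projection and $L_i=\pi(E_i)$. For any split $\Lambda$, the subspace $\Lambda_0=\Lambda\cap\Lambda^\perp$ is split and isotropic, and $(H\cap\Lambda)/(H\cap\Lambda_0)$ is isotropic in the symplectic space $\Lambda/\Lambda_0$. So the inequality of Lemma~\ref{l:stable} holds for $\Lambda$ as well, that is, $\dim\Lambda\le2\dim\pi(\Lambda)$. Apply this to $\Lambda=\bigoplus(E_i\cap\pi^{-1}K)$. For $K=0$ we get $\dim L_i=2$, and in general
\begin{equation}\label{e:ss}
\sum_i\dim(L_i\cap K)\le2\dim K\qquad\text{for all }K\subset W.
\end{equation}
The non-zero bivectors $\xi_i=\pi(e_i)\wedge\pi(f_i)$ sum to zero, because $H$ is Lagrangian. Also $y_I(H)\neq0$ exactly when $W=\bigoplus_{i\notin I}L_i$.

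Suppose that all $y_I(H)$ vanish. Lov\'asz's theorem gives a subspace $K$ of dimension $k$ and a partition $\{J_j\}$ with
\[
k+\sum_j\lfloor r_j/2\rfloor\le3 ,
\]
where $r_j$ is the dimension of the image $W_j$ of $\sum_{i\in J_j}L_i$ in $W/K$. Number the parts so that $r_j\ge2$ exactly for $j\le p$. Then $p\le3$. Let $n$ be the number of indices in the other parts. For each of these indices, $L_i\cap K\neq0$. Put $\rho=\dim(W_1+\dots+W_p)$. Applying \eqref{e:ss} to $K$ and to the preimage of $W_1+\dots+W_p$ gives
\begin{equation}\label{e:two}
n\le2k,\qquad n+2(8-n)\le2(k+\rho).
\end{equation}
Let $\nu$ be the number of odd terms among $r_1,\dots,r_p$. Adding the inequalities \eqref{e:two}, we obtain
\begin{equation}\label{e:chain}
8\le2k+\rho\le2k+r_1+\dots+r_p\le6+\nu\le9 .
\end{equation}
Thus $r_1+\dots+r_p-\rho\le1$, so each of $W_1,\dots,W_p$ meets the sum of the others in dimension at most one. Write $\bar\xi_i$ for the image of $\xi_i$ in $\bigwedge^2(W/K)$. The elements $\sum_{i\in J_j}\bar\xi_i\in\bigwedge^2W_j$, for $j\le p$, add up to zero. Each therefore lies in the exterior square of a space of dimension at most one, and so
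\begin{equation}\label{e:parts}
\sum_{i\in J_j}\bar\xi_i=0\qquad(j\le p).
\end{equation}

By \eqref{e:chain} we have $\nu\ge2$, so $k\le1$ and some $r_j$ equals $3$. We claim that $n=2k$ and that some part has $r_j=3$ and $|J_j|\le3$. If $k=0$, then $n=0$ and we apply \eqref{e:ss} to $W_j$. If $k=1$, then $p=\nu=2$ and $r_1=r_2=3$. By \eqref{e:chain}, equality holds in both parts of \eqref{e:two}. So $n=2$ and $|J_1|+|J_2|=6$, which proves the claim.

Fix such a part $J_j$. Since $n=2k$, inequality \eqref{e:ss} shows that $L_i\cap K=0$ for $i\in J_j$. The images of these $L_i$ are thus at most three planes spanning the three-dimensional space $W_j$. Their equations $\bar\xi_i\in\bigwedge^2W_j\cong W_j^*$ sum to zero by \eqref{e:parts}. Hence there are exactly three, and they share a one-dimensional subspace. Its preimage in $W$ has dimension $k+1$ and meets at least $2k+3$ of the $L_i$ non-trivially. This contradicts \eqref{e:ss}.
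\end{proof}

\subsection{The quotient has degree at most five}

\begin{lemma}\label{l:dims}
The space $S_1$ is spanned by the $y_I$ and has dimension $14$. Moreover $\dim S_2\le105$.
\end{lemma}

\begin{proof}
The $G$-invariants of $\bigwedge^{2j}E^*$ have as a basis the products of $j$ of the eight symplectic forms. Since $\bigwedge^8E^*\cong B_1\oplus\bigwedge^6E^*$, the $y_I$ span $S_1$ and $\dim S_1=\binom84-\binom83=14$.

For $S_2$ we use the dual Cauchy identity for symplectic characters \cite[Lemma~4]{bg}:
\[
\prod_{i=1}^8\prod_{j=1}^2(x_i+x_i^{-1}+z_j+z_j^{-1})=\sum_{\lambda\subset(2^8)}\chi^{\Spg(16)}_\lambda(x)\,\chi^{\Spg(4)}_{(8-\lambda'_2,\,8-\lambda'_1)}(z).
\]
The $\Spg(4)$-invariant part of the right side is the character of $B_2$. On the left, the $\SL(E_i)$-invariant part of the $i$th factor is $1+(z_1+z_1^{-1})(z_2+z_2^{-1})$. This is the character of $\Spg(4)$ acting on $\kk^5$ through $\SO(5)$. Hence $\dim S_2=\dim((\kk^5)^{\otimes8})^{\SO(5)}$. As $-1$ acts trivially on $(\kk^5)^{\otimes 8}$, these are the invariants of the full orthogonal group. They are spanned by the $105$ perfect matchings of the eight factors.
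\end{proof}

The next proof compares volume forms on a variety and on its quotient, as in Knop's work \cite{knop}.

\begin{lemma}\label{l:a}
The ring $S$ is factorial and Gorenstein of dimension $13$, with $a$-invariant at most $-9$.
\end{lemma}

\begin{proof}
The group $G$ is connected and has no non-trivial characters. So the prime factors in $B$ of an invariant are invariant, and $S$ is factorial. It has rational singularities by Boutot's theorem \cite{boutot}, so it is Cohen--Macaulay, and hence Gorenstein \cite[3.3.19]{bh}. Stable points exist, so $\dim S=37-24=13$.

Let $\varpi\colon\widehat\LL\to\Spec S$ be the quotient map, and let $\Omega\subset\widehat\LL$ be the set of stable points with image in the smooth locus. A $G$-stable prime divisor of $\widehat\LL$ is defined by some $f\in S$. Since $fB\cap S=fS$, it dominates a divisor of the normal variety $\Spec S$. Together with Lemma~\ref{l:stable}, this shows that the complement of $\Omega$ has codimension at least $2$.

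Let $a$ be the $a$-invariant. A generator of $\omega_S$ is a $13$-form $\eta$ on the smooth locus of $\Spec S$, homogeneous of degree $-a$. A basis of the Lie algebra of $G$ gives $24$ vector fields on $\Omega$. They are pointwise independent, invariant under scaling, and killed by $d\varpi$. So there is a unique regular $37$-form on $\Omega$ whose contraction with these fields is $\varpi^*\eta$. It is non-zero, has degree $-a$, and extends to the smooth variety $\widehat\LL\smallsetminus\{0\}$. It is thus a non-zero section of $\omega_\LL(-a)=\cO(-9-a)$, and $a\le-9$.
\end{proof}

\begin{proposition}\label{p:deg}
The ring $S$ is a finite $\Sym(S_1)$-module of multiplicity at most $5$.
\end{proposition}

\begin{proof}
Finiteness follows from Proposition~\ref{p:bpf}. The quotient of $S$ by $13$ general elements of $S_1$ is Artinian and Gorenstein, with socle in degree $13+a\le4$. Its Hilbert function has $h_0=h_1=1$ and $h_2=\dim S_2-13\cdot14+\binom{13}2\le1$. By Gorenstein symmetry every $h_i$ is at most $1$, so $\sum h_i\le5$.
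\end{proof}

\subsection{The quotient is $\cQ$}

\begin{proof}[Proof of Theorem~\ref{t:LG}]
Write $E=\langle e,f\rangle\otimes\kk^8$, where $\kk^8$ has its standard inner product. A four-dimensional subspace $U\subset\kk^8$ gives a Lagrangian subspace
\[
H_U=(e\otimes U)\oplus(f\otimes U^\perp).
\]
On Pl\"ucker vectors, $U\mapsto U^\perp$ is the Hodge star, which commutes with $\fA_8$. If $p_I$ are the Pl\"ucker coordinates of $U$, then $y_I(H_U)=\pm p_Ip_{I^c}$. These products span $R_1(N_8)$. Pulling back thus gives an $\fA_8$-equivariant isomorphism $S_1\cong P_1$ of $14$-dimensional spaces, under which every polynomial relation in $S$ among elements of $S_1$ lies in the ideal of $N'_8$.

By Lemma~\ref{l:a} and Proposition~\ref{p:deg}, the kernel of $P\to S$ is generated by one irreducible form $Y$, and
\[
\deg Y\cdot\operatorname{rank}_{P/(Y)}S\le5 .
\]
The form $Y$ vanishes on $N'_8$, and is invariant under the perfect group $\fA_8$. Now $V_{4,4}$ remains irreducible under $\fA_8$, as the partition is not self-conjugate. So by (F3), $\deg Y=5$. By Theorem~\ref{t:ideal}, the quintics vanishing on $N'_8$ form the module $V_{2,2,2,2}\otimes V_{4,4}$, whose $\fA_8$-invariants are one-dimensional by Schur's lemma. Hence $Y=Q$ up to a scalar, and $S$ is a finite birational extension of $P/(Q)$. The latter ring is normal, being a hypersurface singular in codimension $3$. So $S=P/(Q)$, and it is factorial by Lemma~\ref{l:a}.

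Every point of $N'_8$ is the image of some $H_U$, and $H_U$ is not stable (take $\Lambda=e\otimes\kk^8$). Conversely, let $H$ be strictly semistable. After translating by $G$, there is a non-empty set $J$ such that $H\cap(e\otimes\kk^J)=e\otimes U_1$ with $2\dim U_1=|J|$. The limit of $H$ under the corresponding one-parameter subgroup has the same invariants as $H$. It is of the form $H_{U_1}\oplus H'$, where $H'$ is Lagrangian in the sum of the remaining $2n\le6$ planes. If $n=0$ we are done.

For $n=1,2,3$, the coordinates $y_I$ for $2n$ planes span a space of dimension $1,2,5$, as in Lemma~\ref{l:dims}. The moduli space of $2n$ points in $\PP^{n-1}$ has dimension $0,1,4$. By Lemma~\ref{l:edmonds} it maps finitely, hence surjectively, to the corresponding projective space. So $H'$ has the same projective $y$-coordinates as some $H_{U_2}$. The non-zero coordinates of a direct sum are products of those of the summands. Hence $H$ has the same image as $H_{U_1\oplus U_2}$, which lies in $N'_8$.
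\end{proof}

\begin{remark}\label{r:ten}
For five planes, the computation of Lemma~\ref{l:dims} gives an invariant of degree two, namely the determinant in $(\kk^5)^{\otimes5}$. So semistable points exist. The direct sum of two of them is semistable, and all its coordinates $y_I$ vanish because $5$ is odd. Adding summands $H_U$, we see that Proposition~\ref{p:bpf} fails for every even number of planes greater than eight.
\end{remark}

\section{The contracted divisor is the quadrisecant variety}\label{s:quadri}

In this section we prove parts (b), (c) and (d) of Theorem~\ref{t:secant}.

\subsection{The contracted divisor is cut out by a septic}
By biduality there is a non-zero rational function $t$ on $\widehat\cQ$ with
\begin{equation}\label{e:t}
D(D'(y))=t(y)\,y\qquad(y\in\widehat\cQ).
\end{equation}
It is regular away from the origin, so by normality it is a form of degree $7$. Substituting $y=D(x)$ and using \eqref{e:s} gives
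\begin{equation}\label{e:ts}
t(D(x))=s(x)^2\qquad(x\in\widehat\cC).
\end{equation}
Let $\cE\subset\cQ$ be the divisor of $t$.

\begin{proposition}\label{p:E}
The divisor $\cE$ is reduced and irreducible. It contains $N'_8$, and $D'$ maps $\cE\smallsetminus N'_8$ into $M_8$. The maps $D$ and $D'$ are inverse isomorphisms between $\cC\smallsetminus\Sec(M_8)$ and $\cQ\smallsetminus\cE$. Modulo $Q$, the Hessian of $Q$ is a non-zero scalar multiple of $t^6$.
\end{proposition}

\begin{proof}
By \eqref{e:ts} and (F4), a factor of $t$ of degree $d$ pulls back under $D$ to a scalar times a power of $s$. Then $7$ divides $2d$, so $d$ is $0$ or $7$. Thus $t$ is irreducible, and it is prime because $P/(Q)$ is factorial. By \eqref{e:t} and (F1), $t(y)=0$ exactly when $D'(y)\in\widehat M_8$. This gives the second sentence, and the third follows from \eqref{e:s}, \eqref{e:t} and \eqref{e:ts}. The Hessian determinant is non-zero wherever the dual map is an immersion, so its zeros on $\cQ$ lie in $\cE$. Its degree is $42=6\cdot7$.
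\end{proof}

In particular $\cE$ is the only prime divisor contracted by $D'$, and it is $\fS_8$-stable.

\subsection{The fibers are quadrics}
Let $m$ be a stable point of $M_8$, and let $\TT_m\subset V$ be the six-dimensional tangent space to $\widehat M_8$ at $m$. By (F1), $\TT_m$ is the kernel of the quadratic form $q_m(x)=T(m,x,x)$. So $x\mapsto T(m,x,\cdot)$ induces an isomorphism $V/\TT_m\to\TT_m^\perp$, and
\[
\Sigma_m=\{T(m,x,\cdot):\ x\notin\TT_m,\ q_m(x)=0\}\subset\PP(\TT_m^\perp)=\PP^7
\]
is a smooth quadric sixfold.

\begin{lemma}\label{l:fiber}
The map $D'\colon\cE\smallsetminus N'_8\to M_8$ is dominant, and its fiber over a general point $m$ is dense in $\Sigma_m$.
\end{lemma}

\begin{proof}
Suppose that $y\in\cE\smallsetminus N'_8$ maps to a stable point $m$. By biduality, $(m,y)$ lies in the closure of the graph of $D$. Choose a formal arc $x(\epsilon)$ in $\widehat\cC$, not contained in $\widehat M_8$, with $x(0)=m$ and with $D(x(\epsilon))$ tending projectively to $y$. Since $\widehat M_8$ is smooth at $m$, we can write $x(\epsilon)=m(\epsilon)+\epsilon^rw(\epsilon)$ with $r\ge1$. Here $m(\epsilon)$ is an arc in $\widehat M_8$, and $w(\epsilon)$ lies in a fixed complement of $\TT_m$, with $w(0)\ne0$. The leading terms are
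\[
D(x(\epsilon))=2\epsilon^r\,T(m,w(0),\cdot)+\cdots,\qquad 0=C(x(\epsilon))=3\epsilon^{2r}q_m(w(0))+\cdots .
\]
Hence $y\in\Sigma_m$.

The image of $\cE$ is irreducible and $\fS_8$-stable, so it is not contained in the orbit of $35$ non-stable points. Both claims now follow from $\dim\cE=11=5+6$.
\end{proof}

\subsection{The tangential projection of $M_8$}
Let $X_m\subset\PP(\TT_m^\perp)$ be the closure of the image of $M_8$ under $b\mapsto T(m,b,\cdot)$. This is the projection of $M_8$ from its tangent space at $m$. It is given by the eight-dimensional space of degree one invariants that vanish to second order at $m$. We have $X_m\subset\Sigma_m\cap N'_8$, by (F2) and because $q_m$ vanishes on $M_8$.

\begin{lemma}\label{l:proj}
For general $m$, the variety $X_m$ has dimension $5$, and every cubic containing $X_m$ contains $\Sigma_m$.
\end{lemma}

\begin{proof}
The spaces $\TT_m^\perp$ form a vector bundle on the stable locus. By semicontinuity it suffices to find one stable $m$ such that $X_m$ has dimension $5$ and lies on only an eight-dimensional space of cubics in $\PP^7$. We take
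\[
m=(c_1,c_1,c_2,c_2,c_3,c_3,c_4,c_4),
\]
with $c_1,\dots,c_4\in\kk^2$ pairwise independent.

Write $|ab|$ for the determinant of $a,b\in\kk^2$. Give $\Sym^2\kk^2$ the invariant inner product $(ab,cd)=-|ac||bd|-|ad||bc|$. For $b\in(\kk^2)^8$ and $1\le i,j\le4$, put
\[
u_i=|b_{2i-1}b_{2i}|,\qquad\beta_i=b_{2i-1}b_{2i}\in\Sym^2\kk^2,\qquad g_{ij}=\frac{(\beta_i,\beta_j)}{u_iu_j},\qquad u=u_1u_2u_3u_4 .
\]
The $\beta_i/u_i$ range over all quadruples of unit vectors in a three-dimensional quadratic space. So $g=(g_{ij})_{i<j}$ ranges over the hypersurface in $\kk^6$ defined by the Gram determinant $\delta=\det(g_{ij})$, where $g_{ii}=1$. This hypersurface is therefore irreducible. So is the polynomial $\delta$, since it specializes to $1-g_{12}^2$ and thus is not a proper power. Set $A_1=g_{12}g_{34}$, $A_2=g_{13}g_{24}$ and $A_3=g_{14}g_{23}$. The top degree part of $\delta$ is
\[
\delta_4=A_1^2+A_2^2+A_3^2-2A_1A_2-2A_1A_3-2A_2A_3 .
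\]

The functions $u$ and $ug_{ij}$ are degree one invariants. Each is divisible by two of $u_1,\dots,u_4$, and so vanishes to second order at $m$. To find an eighth such invariant, let
\[
\pi_1=|c_1c_2||c_3c_4|,\quad\pi_2=|c_1c_3||c_4c_2|,\quad\pi_3=|c_1c_4||c_2c_3|,\qquad\psi=\sum_{j=1}^3A_j/\pi_j .
\]
Then $u\psi$ is a degree one invariant. In a first-order deformation of $m$ each $\beta_i$ remains a square, because $(c+\epsilon a)(c+\epsilon a')\equiv(c+\epsilon\frac{a+a'}2)^2$ modulo $\epsilon^2$. If $\pi_j+\epsilon\dot\pi_j$ is the value of $\pi_j$ at these square roots, then
\[
u\psi\equiv4\sum_j(\pi_j+\epsilon\dot\pi_j)^2/\pi_j\equiv4\sum_j(\pi_j+2\epsilon\dot\pi_j)=0\pmod{\epsilon^2},
\]
by the Pl\"ucker relation $\pi_1+\pi_2+\pi_3=0$. So $u\psi$ also vanishes to second order at $m$.

A cubic relation among $u$, the $ug_{ij}$ and $u\psi$ gives a polynomial $F=\sum_{j=0}^3\psi^jh_j(g)$, with $\deg h_j\le3-j$, that is divisible by $\delta$. Suppose that $F=\delta h$ with $h\ne0$ of degree $d$. As $\psi$ is homogeneous and $\deg(\psi^jh_j)\le3+j$, the top degree part of $F$ is divisible by $\psi^{d+1}$. Now $\psi$ is a non-degenerate quadratic form in six variables, so it is irreducible. It does not divide $\delta_4$, since in the coordinates $A_j$ they define a line and a smooth conic. So $\psi^{d+1}$ divides the top degree part of $h$, which is impossible by degree. Hence $F=0$.

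Thus the cubic relations are exactly the multiples of the equation of the quadric parametrized by $[1:g:\psi(g)]$. In particular our eight invariants are linearly independent, and so form a basis of $\TT_m^\perp$. The variety $X_m$ is birational to $\{\delta=0\}$ and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:secant}(b) and (c)]
Let $m$ be general. By Lemma~\ref{l:fiber} there is a non-zero quartic $f_m$ on $\Sigma_m$ with $D'(y)=f_m(y)\,m$ for $y\in\widehat\Sigma_m$. By Theorem~\ref{t:ideal}, $f_m$ defines the scheme $\Sigma_m\cap N'_8$. The coordinate ring of $\Sigma_m$ is factorial, so the prime divisor $X_m$ is defined by a factor of $f_m$. This factor has degree at least $4$ by Lemma~\ref{l:proj}. Hence $\Sigma_m\cap N'_8=X_m$ as schemes, which proves (c).

Since $\Sigma_m$ is homogeneous under $\SO(8)$, Kleiman's theorem shows that a general line on $\Sigma_m$ meets the reduced divisor $X_m$ transversally, in four distinct points. These lines cover a dense subset of $\Sigma_m$, and the $\Sigma_m$ cover a dense subset of $\cE$. So $\cE$ lies in the quadrisecant variety.

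Conversely, a quadrisecant $\ell$ lies in $\cQ$, because $Q$ vanishes doubly at four of its points. The quartics $D'|_\ell$ have four common zeros, so they are proportional to one another. As $D'$ is defined and injective on $\cQ\smallsetminus\cE$, we get $\ell\subset\cE$. The other claims of (b) are in Proposition~\ref{p:E}.
\end{proof}

\subsection{The dual variety of $N'_8$ is $\Sec(M_8)$}

\begin{proof}[Proof of Theorem~\ref{t:secant}(d)]
For general $a,b\in\widehat M_8$, (F2) and generic smoothness show that the tangent space to $\widehat N'_8$ at $v=T(a,b,\cdot)$ is $T(\TT_a,b,\cdot)+T(a,\TT_b,\cdot)$. It is annihilated by $a$ and $b$. So the dual variety $(N'_8)^\vee$ contains $\Sec(M_8)$.

Write $C\circ D'=Q\,t_1$, and let $\mathsf H_y$ be the Hessian matrix of $Q$ at $y$. Differentiate at $y\in\widehat\cQ$, using \eqref{e:t} and $\mathsf H_y\,y=4D'(y)$. This gives $t_1\equiv12t$ modulo $Q$. Both $Q$ and $D\circ D'$ vanish to order at least two at $v$, so by \eqref{e:t} the same is true of $t_1$. Hence $C\circ D'$ vanishes to order at least four at $v$. Since
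\[
C(D'(v+\epsilon w))=\epsilon^3\,C(\mathsf H_vw)+\cdots,
\]
the cubic $C$ vanishes on the image of $\mathsf H_v$. By Theorem~\ref{t:ideal}, that image is the conormal space of $\widehat N'_8$ at $v$. So the irreducible variety $(N'_8)^\vee$ lies between $\cC$ and its divisor $\Sec(M_8)$. It is not $\cC$, because $\cC^\vee=\cQ\neq N'_8$.
\end{proof}

\section{The skew quintic is the trisecant variety}\label{s:tri}

It remains to prove Theorem~\ref{t:secant}(a). We obtain the trisecants as the images under $D$ of the lines of $\cC$ that meet $M_8$.

\subsection{Lines on the cubic give lines on the quintic}
Let
\[
\mathcal F=\{(x,m)\in(\cC\smallsetminus\Sec(M_8))\times M_8:\ T(x,x,m)=0\}.
\]
The condition $T(x,x,m)=0$ says that the line $\overline{xm}$ lies in $\cC$. On this line,
\[
D(\lambda x+\mu m)=\lambda\,y(\lambda,\mu),\qquad\text{where}\quad y(\lambda,\mu)=\lambda D(x)+2\mu\,T(m,x,\cdot).
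\]
Since $D$ is injective off $\Sec(M_8)$, the vectors $y(\lambda,\mu)$ parametrize a line $\ell_{x,m}\subset\cQ$ through $D(x)$. By \eqref{e:s} we have $\lambda^4D'(y(\lambda,\mu))=s(\lambda x+\mu m)\,(\lambda x+\mu m)$. So there is a non-zero binary cubic $\gamma=\gamma_{x,m}$ with
\begin{equation}\label{e:gamma}
s(\lambda x+\mu m)=\lambda^4\gamma(\lambda,\mu),\qquad D'(y(\lambda,\mu))=\gamma(\lambda,\mu)\,(\lambda x+\mu m).
\end{equation}
Thus $\ell_{x,m}\cap N'_8$ is the scheme of length three defined by $\gamma$. For fixed $x$, distinct points $m$ give distinct lines, since $\overline{xm}$ is not a secant of $M_8$.

\begin{lemma}\label{l:F}
Let $x\in\cC\smallsetminus\Sec(M_8)$. Every trisecant through $D(x)$ is of the form $\ell_{x,m}$. The variety $\mathcal F$ is irreducible, as is its general fiber over $\cC$.
\end{lemma}

\begin{proof}
A trisecant $\ell$ lies in $\cQ$, because $2\cdot3>5$. If it passes through $D(x)$, then $D'|_\ell$ is non-constant and has at least three base points. So it maps $\ell$ linearly onto a line $\ell'\subset\cC$ through $x$. The quadrics $D|_{\ell'}$ define the inverse map, so they have a common zero $m\in M_8$. Then $\ell=\ell_{x,m}$.

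The fiber of $\mathcal F$ over $x$ is the hyperplane section $M_8\cap D(x)^\perp$, of dimension $4$. As $\mathcal F$ has pure dimension $16$, each of its components dominates $\cC$. The fiber is irreducible whenever $D(x)\in R_1(M_8)$ is irreducible as a polynomial on $(\kk^2)^8$. A reducible multilinear invariant is a product of multilinear invariants in $2$ and $6$, or $4$ and $4$, of the vectors. Such products form a subset of $\PP V^*$ of dimension $4$, so the general fiber is irreducible.
\end{proof}

\subsection{The three points are distinct}

\begin{lemma}\label{l:reduced}
For general $m\in M_8$, the scheme $Z'=\Sec(M_8)\cap\{q_m=0\}$ is generically reduced, of pure dimension $10$.
\end{lemma}

\begin{proof}
The map $\phi(a,b)=[a]+[b]$ from $(\kk^2)^8\times(\kk^2)^8$ to the cone over $\Sec(M_8)$ is dominant. Choose a smooth dense open subset $O$ of the cone, stable under scaling and contained in the image of $\phi$. The quadrics $q_m$, for $m\in M_8$, have common zero locus $M_8$. So for general $m$, the form $q_m$ vanishes identically neither on $O$ nor on any divisor in its complement. Thus $Z'$ has pure dimension $10$, and the cone over each of its components meets $O$.

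If $q_m$ vanished doubly along a prime divisor of $O$, then $\phi^*q_m$ would vanish doubly along its preimage, a non-empty divisor. But $\phi^*q_m=2T(m,[a],[b])$ is a non-zero polynomial of degree at most one in each variable. It is therefore square-free.
\end{proof}

\begin{proposition}\label{p:distinct}
For some $(x,m)\in\mathcal F$, the cubic $\gamma_{x,m}$ has three distinct roots.
\end{proposition}

\begin{proof}
Fix a general $m$. The set $Z=\{C=q_m=0\}$ is a cone with vertex $m$. Let $\overline Z\subset\PP^{12}$ be its reduced base, which has pure dimension $10$.

The map $\overline Z\dashrightarrow\Sigma_m$, $x\mapsto T(m,x,\cdot)$, is dominant. To see this, let $w$ be a general zero of $q_m$. We need $\tau\in\TT_m$ with $C(w+\tau)=0$, so it is enough that this polynomial in $\tau$ be non-constant. Its quadratic part is $3T(w,\tau,\tau)$. The zeros of $q_m$ span $V$, so if this part were always zero then $D$ would vanish on $\TT_m$. Then $M_8$ would be a linear space, which it is not.

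Choose a component of $\overline Z$ that dominates $\Sigma_m$, and let $x$ be a general point of the cone over it. Since $\dim Z'=10$, we have $x\notin\Sec(M_8)$, and so $(x,m)\in\mathcal F$. By Lemma~\ref{l:fiber}, the general point $T(m,x,\cdot)$ of $\Sigma_m$ is not in $N'_8$. Hence $\gamma(0,1)\ne0$ by \eqref{e:gamma}.

It follows from \eqref{e:gamma} that $\{\gamma=0\}$ is the scheme-theoretic fiber, over the image of $x$, of the projection $Z'\smallsetminus\{m\}\to\PP^{12}$ from $m$. By Lemma~\ref{l:reduced} the singular locus of $Z'$ has dimension at most $9$, so this fiber avoids it. The smooth locus of $Z'\smallsetminus\{m\}$ maps to $\overline Z$, and generic smoothness shows that the fiber is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:secant}(a)]
By Lemma~\ref{l:F} and Proposition~\ref{p:distinct}, the pairs $(x,m)$ for which $\ell_{x,m}$ is a trisecant form a dense open subset of $\mathcal F$. For general $y=D(x)\in\cQ$, this subset meets the irreducible fiber $M_8\cap y^\perp$ in a dense open set. By Lemma~\ref{l:F}, that open set parametrizes all the trisecants through $y$. So the trisecant variety contains $\cQ$. We saw above that every trisecant lies in $\cQ$.
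\end{proof}

\end{document}
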